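\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\U{{\cal U}}
\def\cR{{\cal R}}
\def\tM{\tilde M}
\def\Mat{{\rm Mat}}
\def\Ad{{\rm Ad}\,}
\def\Aut{{\rm Aut}\,}
\def\id{{\rm id}}
\def\tr{{\rm tr}}
\def\diag{{\rm diag}}
\def\supp{{\rm supp}\,}
\def\Re{{\rm Re}\,}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Entropy of automorphisms of crossed products\\ by arbitrary discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a discrete group $G$ and $\beta\in\Aut G$. Suppose $G$ acts on a W$^*$-algebra $M$, and $T$ is a state-preserving automorphism of $M$ which normalizes the action and induces $\beta$. We prove that $T$ and its extension $\alpha_T$ to $M\rtimes G$ have the same Sauvageot--Thouvenot entropy for all such systems if and only if $\beta$ has zero entropy on the group von Neumann algebra. For injective $M$ this condition also gives equality of the Connes--Narnhofer--Thirring entropies. In particular, $H(\alpha_T)=h(T)$ whenever $T$ commutes with a free ergodic measure-preserving action of any countable group. We also give a recurrence criterion for an automorphism of a II$_1$-factor to have the same entropy as its restriction to a Cartan subalgebra, and we realize all possible pairs of values of these two entropies by ergodic automorphisms.
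\end{abstract}

\section*{Introduction}

The Kolmogorov--Sinai entropy $h(T)$ has several non-commutative versions. Connes and St{\o}rmer~\cite{CS} defined the entropy $H(\alpha)$ of a trace-preserving automorphism, and Connes, Narnhofer and Thirring~\cite{CNT} extended it to arbitrary invariant states. Sauvageot and Thouvenot~\cite{ST} gave a definition in terms of couplings with classical systems, and Voiculescu~\cite{V} introduced entropies based on finite-dimensional approximation.

The behaviour of these invariants in crossed products has been studied by many authors. Starting from a construction in~\cite{V}, Brown~\cite{B}, Brown and Choda~\cite{BC}, and Dykema and Shlyakhtenko~\cite{DS} showed that approximation entropies are unchanged in crossed products by commuting actions of abelian or amenable groups. Golodets and Neshveyev~\cite[Theorems 1.1 and 1.2]{GN} proved the corresponding result for the CNT-entropy. They assumed that the algebra is approximately finite-dimensional and that the group is amenable, preserves the state and commutes with the automorphism. Exact groups were treated by Choda~\cite{Ch2}, for both topological and dynamical entropy, and by Germain~\cite{G}. See also \cite{PS} for locally compact groups, \cite{SZ} for amenable quantum groups, and \cite{Ch1,BG} for estimates in terms of entropies of group automorphisms. The usual method is to factor the crossed product approximately through matrices over the original algebra, and this requires an approximation property of the group.

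In this paper we use no approximation property of the group, and we find the exact condition which can replace commutation. Let $G$ act on $M$ by automorphisms $S_g$, let $TS_g=S_{\beta(g)}T$, and let $\alpha_T$ be the extension of $T$ to $M\rtimes G$. We ask for which pairs $(G,\beta)$ the entropies of $T$ and $\alpha_T$ always agree. We also consider the problem, posed in~\cite{GN}, of deciding when an automorphism has the same entropy as its restriction to a Cartan subalgebra.

In Section~\ref{s1} we prove that the Sauvageot--Thouvenot entropies always agree if and only if $\beta$ has zero entropy on $L(G)$. The group and the algebra are arbitrary, and the state need not be $G$-invariant. The CNT-version follows for injective $M$. Section~\ref{s2} contains examples, and an additive bound which holds for abelian groups but not for all groups. In Section~\ref{s3} we prove the equality of entropies for a Cartan subalgebra when the automorphism acts conservatively on the equivalence relation. In Section~\ref{s4} we show that the two entropies take arbitrary values $s\le t$ for ergodic automorphisms. The automorphisms in \cite[Theorem 4.1]{GN} are not ergodic, and even the case $s=0<t$ was left open in \cite[5.2]{GN}.

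\section{Entropy in crossed products by arbitrary groups}\label{s1}

Let $G$ be a discrete group and $\beta\in\Aut G$. Denote by $\hat\beta$ the automorphism $u_g\mapsto u_{\beta(g)}$ of the group von Neumann algebra $L(G)$, and by $\tau$ the canonical trace. We write $h_\sigma$ for the CNT-entropy and $h'_\sigma$ for the Sauvageot--Thouvenot (ST) entropy. One always has $H\le h_\tau$ and $h_\sigma\le h'_\sigma$, with equalities for normal states on injective W$^*$-algebras (\cite{CNT}, \cite[Proposition 4.1]{ST}, \cite[Section 2]{NS}). Thus $h'_\tau(\hat\beta)=H(\hat\beta)$ for amenable $G$. For abelian $G$ this is the entropy $h(\hat\beta)$ of the dual automorphism.

\begin{theorem}\label{t1}
Let a countable group $G$ act freely and ergodically on a Lebesgue space $(X,\mu)$ by measure-preserving transformations $S_g$, and let $T\in\Aut(X,\mu)$ satisfy $TS_g=S_{\beta(g)}T$. If $h'_\tau(\hat\beta)=0$, in particular if $T$ commutes with the action, then the extension $\alpha_T$ of $T$ to $L^\infty(X,\mu)\rtimes_SG$ satisfies
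$$H(\alpha_T)=h(T).$$
\end{theorem}

A {\em covariant system} for $(G,\beta)$ consists of a W$^*$-algebra $M$, a normal state $\sigma$, an action $S$ of $G$ on $M$, and a $\sigma$-preserving automorphism $T$ with $TS_g=S_{\beta(g)}T$. Put $\tM=M\rtimes_SG$. Let $E\colon\tM\to M$ be the canonical expectation, and write $\sigma$ also for $\sigma\circ E$. This state is preserved by the automorphism $\alpha_T(au_g)=T(a)u_{\beta(g)}$.

\begin{theorem}\label{t2}
For any discrete group $G$ and any $\beta\in\Aut G$ the following are equivalent:

{\rm(a)} $h'_\tau(\hat\beta)=0$;

{\rm(b)} $h'_\sigma(\alpha_T)=h'_\sigma(T)$ for every covariant system.

\noindent These conditions hold if all orbits of $\beta$ are finite, in particular if $\beta=\id$. They imply that $h_\sigma(\alpha_T)=h_\sigma(T)$ for every covariant system with injective $M$.
\end{theorem}

Theorem~\ref{t1} is a consequence, since
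$$h(T)\le H(\alpha_T)\le h'_\tau(\alpha_T)=h'_\mu(T)=h(T).$$

To prove Theorem~\ref{t2} we compare conditional entropies given $M$ and given $\tM$. Lemma~\ref{l4} reduces the comparison to one group element at a time. Proposition~\ref{p6} expresses the resulting condition through certain numbers $\Phi_J(u_g)$, $J\subset\Z$. By Lemma~\ref{l7} these are positive definite in $g$, which allows us to use the hypothesis on $L(G)$.

\medskip

We first recall some facts, for which see \cite[Chapter 5]{OP}. Let $D(\psi\|\varphi)$ be the relative entropy of positive functionals on a unital C$^*$-algebra $B$; for matrices it is ${\rm Tr}\,\psi(\log\psi-\log\varphi)$. For $\psi\le\varphi$, Kosaki's formula can be written as
\begin{equation}\label{kos}
D(\psi\|\varphi)=\int_0^\infty\Big(R_t(\psi,\varphi)-\frac{\psi(1)}{1+t}\Big)dt,
\end{equation}
where
$$R_t(\psi,\varphi)=\sup_{x\in B}q_t(x),\qquad q_t(x)=2\Re\psi(x)-t\psi(x^*x)-\varphi(xx^*).$$
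(In terms of the relative modular operator, $R_t$ is the value of $(t+\Delta_{\varphi,\psi})^{-1}$ in the vector representing $\psi$.) The integral converges absolutely, and $R_t$ is convex, hence continuous, in $t>0$. The supremum may be taken over any subspace which is {\em $\varphi$-dense}, that is, dense for the seminorm $\varphi(x^*x+xx^*)^{1/2}$.

Let $\lambda$ be a state of a C$^*$-algebra containing $B$, and $\xi=(p_i)$ a finite partition of unity into projections commuting with $B$. Put
$$H_\lambda(\xi|B)=-\sum_iD\big(\lambda(p_i\,\cdot)|_B\,\big\|\,\lambda|_B\big).$$
We usually omit $\lambda$. For $B=\C$ this is the Shannon entropy $H(\xi)$. Monotonicity of relative entropy, formula (\ref{kos}) and Donald's identity give the following standard properties.

\begin{itemize}
\item[(H1)] $0\le H(\xi|B)\le H(\xi)$, with equality on the right if and only if $\lambda(p_ix)=\lambda(p_i)\lambda(x)$ for all $x\in B$ and all $i$. The quantity $H(\xi|B)$ decreases as $B$ grows, and $H(\xi|B_n)\to H(\xi|B)$ for an increasing net of subalgebras with $\lambda$-dense union.
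\item[(H2)] $H(\xi\vee\eta|B)=H(\xi|B)+H(\eta|B\vee\xi)$ for commuting $\xi$ and $\eta$.
\end{itemize}

For a finite alphabet $\Sigma$ put $C=C(\Sigma^\Z)$. For $J\subset\Z$ let $C_J$ be the algebra of functions of the coordinates in $J$, and put $B_J=B\otimes C_J$. For finite $F$ let $\xi_F$ be the partition into cylinders over $F$, and write $\xi_k=\xi_{\{k\}}$. The shift takes $C_J$ to $C_{J+1}$. A {\em coupling} of $(B,\varphi,\alpha)$ is a state $\lambda$ of $B\otimes C$ which extends $\varphi$ and is invariant under $\alpha\otimes{\rm shift}$. Put
$$h(\xi|B)=\lim_n\frac1nH(\xi_{[1,n]}|B),\qquad h(\xi)=h(\xi|\C).$$
By definition, $h'_\varphi(\alpha)$ is the supremum of $h(\xi)-H(\xi_0|B)$ over all alphabets and couplings.

Identify subsets of $\Z$ with points of $\{0,1\}^\Z$, and let $m_s$ be the Bernoulli measure of density $s$. Part (i) of the next lemma is essentially in~\cite{ST}, and (ii) uses Kieffer's random ordering~\cite{Ki}.

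\begin{lemma}\label{l3}
{\rm(i)} $h'_\varphi(\alpha)=\sup_\lambda\{h(\xi)-h(\xi|B)\}$.

{\rm(ii)} For every coupling,
$$h(\xi|B)=H(\xi_0|B_{(-\infty,-1]})=\int_0^1\!\!\int H(\xi_0|B_{J\setminus\{0\}})\,dm_s(J)\,ds.$$

{\rm(iii)} Suppose $h'_\varphi(\alpha)=0$. Let $\lambda$ be a coupling with alphabet $\Sigma'\times\Sigma''$, so that $C=C'\otimes C''$ and $\xi=\eta\vee\zeta$. If the process $\zeta$ is i.i.d.\ and independent of $\eta$, then $\lambda(x\otimes f)=\lambda(x)\lambda(f)$ for $x\in B\otimes C'$ and $f\in C''$.
\end{lemma}

\begin{proof}
(i) One inequality follows from $h(\xi|B)\le H(\xi_0|B)$. For the other, adjoin an independent uniformly distributed phase $j\in\Z/n\Z$. Put $\zeta_k=\xi_{[k,k+n)}$ if $k\equiv j$, and let $\zeta_k$ be a blank symbol otherwise. This is a coupling with $h(\zeta)=h(\xi)$ and
$$H(\zeta_0|B)\le H(\tfrac1n,1-\tfrac1n)+\tfrac1nH(\xi_{[1,n]}|B).$$
Let $n\to\infty$.

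(ii) The first equality follows from (H1), (H2) and stationarity. For the second, take independent uniform variables $t_k\in[0,1]$, $k\in\Z$. Applying (H2) in the order of increasing $t_k$ gives
$$H(\xi_{[1,n]}|B)=\sum_{k=1}^nH(\xi_k|B_{\{j\in[1,n]:\,t_j<t_k\}}).$$
Put $J=\{j:t_j<t_0\}$. If $r<k\le n-r$, the expectation of the $k$th term lies between the expectations of $H(\xi_0|B_J)$ and $H(\xi_0|B_{J\cap[-r,r]})$. Divide by $n$, and let $n\to\infty$ and then $r\to\infty$. Given $t_0=s$, the set $J$ is a Bernoulli subset of $\Z\setminus\{0\}$ of density $s$.

(iii) Put $I_n=H(\zeta_{[1,n]})-H(\zeta_{[1,n]}|B\vee\eta_{[1,n]})\ge0$. By (H1), (H2) and the independence assumptions,
$$kI_n\le I_{kn}\le H(\xi_{[1,kn]})-H(\xi_{[1,kn]}|B).$$
The right side is $o(k)$ by (i). So $I_n=0$ for all $n$, and the claim follows from (H1) and stationarity.
\end{proof}

Let $N\subset\tilde N$ be unital C$^*$-algebras and $u\in\tilde N$ a unitary with $uNu^*=N$. Consider the row $V=(1\ \ u)$. For a positive functional $\psi$ on $\tilde N$ define positive functionals on $\Mat_2(N)$ by
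$$\psi^u(X)=\tfrac12\psi(VXV^*),\qquad\bar\psi^u=\tfrac12(\psi^u+\psi^{-u}).$$
Thus $\bar\psi^u$ is the diagonal part of $\psi^u$. The map $X\mapsto\frac12VXV^*$ is the map $I_F$ of \cite[Lemma 1.4]{GN} for a two-point set $F$. The next lemma replaces the use of F{\o}lner sets.

\begin{lemma}\label{l4}
Let $\psi\le\varphi$ be positive functionals on $\tilde N$, and $\U$ a set of unitaries normalizing $N$ such that the span of $\U N$ is $\varphi$-dense in $\tilde N$. Then
$$D(\psi^u\|\varphi^u)\ge D(\bar\psi^u\|\bar\varphi^u)=D(\psi|_N\|\varphi|_N)\qquad(u\in\U).$$
If equality holds for every $u\in\U$, then $D(\psi\|\varphi)=D(\psi|_N\|\varphi|_N)$.
\end{lemma}

\begin{proof}
The functionals $\bar\psi^u$ and $\bar\varphi^u$ factor through the diagonal $N\oplus N$, and $\Ad u$ is an automorphism of $N$. This gives the displayed equality.

Let $q_t$ and $q_t^u$ be the functions in (\ref{kos}) for $(\psi,\varphi)$ and $(\psi^u,\varphi^u)$, and put $R_t=\sup_Nq_t$. For $x\in N$ let $\pi(x)=\diag(x,u^*xu)$. Then
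\begin{equation}\label{int}
V\pi(x)=xV,\qquad\pi(x)V^*=V^*x,\qquad q^u_t(\pi(x))=q_t(x).
\end{equation}
Hence $R_t(\psi^u,\varphi^u)\ge R_t$, which gives the inequality. If it is an equality, then by continuity $R_t(\psi^u,\varphi^u)=R_t$ for all $t>0$.

Assume this for all $u\in\U$ and fix $t$. We have
$$q_t(x+z)=q_t(x)+2\Re\ell_x(z)-|z|_t^2,$$
where
$$\ell_x(z)=\psi(z)-t\psi(x^*z)-\varphi(zx^*),\qquad|z|_t^2=t\psi(z^*z)+\varphi(zz^*).$$
There is an analogous expansion of $q^u_t$, with linear part $\ell^u_X$. Choose $x_n\in N$ with $q_t(x_n)\to R_t$. Optimizing over scalar multiples of $z\in N$ gives
$$|\ell_{x_n}(z)|^2\le(R_t-q_t(x_n))\,|z|_t^2.$$
The numbers $|x_n|_t$ are bounded, because $q_t(x)\le2(\psi(1)/t)^{1/2}|x|_t-|x|_t^2$. So $\ell_{x_n}(x_n)\to0$.

The sequence $\pi(x_n)$ is maximizing for $q_t^u$, so in the same way $\ell^u_{\pi(x_n)}(Z)\to0$ for every $Z\in\Mat_2(N)$. For $Z=e_{21}\otimes b$ we have $VZV^*=ub$, and (\ref{int}) gives $\ell^u_{\pi(x_n)}(Z)=\frac12\ell_{x_n}(ub)$. By linearity, $\ell_{x_n}(z)\to0$ for every $z$ in the span of $\U N$. For such $z$,
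$$q_t(z)\le q_t(x_n)+2\Re\ell_{x_n}(z-x_n)\longrightarrow R_t.$$
Thus $R_t(\psi,\varphi)=R_t$ for all $t$, and (\ref{kos}) completes the proof.
\end{proof}

For a W$^*$-algebra $B$ we identify $B_*$ with Haagerup's space $L^1(B)$, so that $\psi(x)=\tr(\psi x)$. For $\theta\in B_*^+$ consider the self-polar form
$$\langle x,y\rangle_\theta=\tr(\theta^{1/2}x^*\theta^{1/2}y).$$
We use the following facts (see \cite{Te,Ko}).

\begin{itemize}
\item The form is positive semidefinite, and positive definite on $(\supp\theta)B(\supp\theta)$. We have $\langle x,x\rangle_\theta\le\|x\|^2\theta(1)$, and $\langle x,y\rangle_\theta\ge0$ for $x,y\ge0$.
\item If $0\le\psi\le c\theta$, then $\psi^{1/2}=a\theta^{1/2}$ for some $a\in B\,\supp\theta$. The element $k(\psi,\theta)=a^*a$ is the unique $k\in(\supp\theta)B(\supp\theta)$ with $\psi=\theta^{1/2}k\theta^{1/2}$. It satisfies $0\le k\le c$ and $\psi=\langle k,\cdot\rangle_\theta$.
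\item (Lieb's concavity.) If $\theta=\sum_i\theta_i$, then $\sum_i\langle x,x\rangle_{\theta_i}\le\langle x,x\rangle_\theta$.
\end{itemize}

Put $Q(\psi,\theta)=\langle k,k\rangle_\theta=\psi(k)$, where $k=k(\psi,\theta)$. This is the exponential of the sandwiched R\'enyi divergence of order $2$. Its preservation implies sufficiency in the sense of Petz~\cite{P}, see Jen\v cov\'a~\cite{J}. We need a quantitative form of this fact.

\begin{lemma}\label{l5}
There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$ and $\omega(0)=0$, which has the following property. Let $B$ be a W$^*$-algebra, $\lambda^\pm$ normal states of $B\otimes\C^m$, $\bar\lambda=\frac12(\lambda^++\lambda^-)$, and $\xi$ the partition into the atoms of $\C^m$. Then
$$\delta=Q(\lambda^+,\bar\lambda)-Q(\lambda^+|_B,\bar\lambda|_B)\ge0$$
and
\begin{equation}\label{stab}
0\le H_{\bar\lambda}(\xi|B)-\tfrac12H_{\lambda^+}(\xi|B)-\tfrac12H_{\lambda^-}(\xi|B)\le\omega(\delta).
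\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_i,\theta_i\in B_*^+$ be the components of $\lambda^+$ and $\bar\lambda$, with sums $\psi$ and $\theta$. Put $k_i=k(\psi_i,\theta_i)$ and $k=k(\psi,\theta)$. Since $\sum_i\langle k_i,k\rangle_{\theta_i}=\psi(k)=Q(\psi,\theta)$, concavity gives
$$\sum_i\langle k_i-k,k_i-k\rangle_{\theta_i}\le\sum_iQ(\psi_i,\theta_i)-2Q(\psi,\theta)+Q(\psi,\theta)=\delta.$$
So $\delta\ge0$. By the Cauchy--Schwarz inequality, the functionals $\psi_i'=\theta_i^{1/2}k\theta_i^{1/2}$ satisfy $\sum_i\|\psi_i-\psi_i'\|\le\sqrt\delta$.

Write $\theta_i^{1/2}=a_i\theta^{1/2}$ with $a_i\in Bp$, $p=\supp\theta$. Then $\sum_ia_i^*a_i=p$, so
$${\cal E}\colon B\otimes\C^m\to pBp,\qquad{\cal E}((x_i)_i)=\sum_ia_i^*x_ia_i,$$
is unital and completely positive. The components of $\theta\circ{\cal E}$ and $\psi\circ{\cal E}$ are $\theta_i$ and $\psi_i'$.

Consider the state $\rho=\frac12\lambda^+\oplus\frac12\lambda^-$ of $B\otimes\C^m\otimes\C^2$, and let $\eps$ be the partition into the atoms of $\C^2$. By (H2), the middle term of (\ref{stab}) equals
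$$H_\rho(\xi|B)-H_\rho(\xi|B\vee\eps)=H_\rho(\eps|B)-H_\rho(\eps|B\vee\xi).$$
It is non-negative by (H1). The state $\rho'=\rho\circ({\cal E}\otimes\id)$ has components $\frac12\psi'_i$ and $\theta_i-\frac12\psi'_i$, so $\|\rho-\rho'\|\le\sqrt\delta$. Monotonicity of relative entropy gives $H_\rho(\eps|B)\le H_{\rho'}(\eps|B\vee\xi)$.

It remains to see that $f(\rho)=H_\rho(\eps|B\vee\xi)$ has a universal modulus of continuity. This is the argument of Alicki, Fannes and Winter \cite{AF,W}. We have $0\le f\le\log2$. Applying (H1) and (H2) to the label of a mixture gives
$$0\le f(c\rho_1+(1-c)\rho_2)-cf(\rho_1)-(1-c)f(\rho_2)\le H(c,1-c).$$
With $d=\frac12\|\rho-\rho'\|$, the Jordan decomposition provides states $\rho_1,\rho_1'$ such that $\rho+d\rho_1=\rho'+d\rho_1'$. Hence
$$|f(\rho)-f(\rho')|\le d\log2+(1+d)H\big(\tfrac d{1+d},\tfrac1{1+d}\big).\qedhere$$
\end{proof}

Now let $M\subset\tM$ be any inclusion of W$^*$-algebras, and $\lambda$ a state of $\tM\otimes C$ which is normal on $\tM$. For a unitary $u\in\tM$ normalizing $M$ and a finite set $F\subset\Z$ put
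$$\Phi_F(u)=Q\big(\lambda^u|_{\Mat_2(M_F)},\,\bar\lambda^u|_{\Mat_2(M_F)}\big)-1.$$
Since $\lambda^u\le2\bar\lambda^u$, we have $\Phi_F(u)\le1$. By Lemma~\ref{l5}, $\Phi_F(u)$ increases with $F$. For arbitrary $J\subset\Z$ put
$$\Phi_J(u)=\lim_n\Phi_{J\cap[-n,n]}(u)=\sup\{\Phi_F(u):F\subset J\ \hbox{finite}\}.$$
This is a Borel function of $J$.

\begin{proposition}\label{p6}
Let $\U\subset\tM$ be a set of unitaries normalizing $M$ such that the span of $\U M$ is a weakly dense $*$-subalgebra of $\tM$. Suppose $0\notin J$ and $\Phi_{J\cup\{0\}}(u)=\Phi_J(u)$ for all $u\in\U$. Then
$$H(\xi_0|\tM_J)=H(\xi_0|M_J).$$
\end{proposition}

\begin{proof}
Fix $u\in\U$ and put $F_n=J\cap[-n,n]$. Apply Lemma~\ref{l5} to $B=\Mat_2(M_{F_n})$, $\xi=\xi_0$ and $\lambda^\pm=\lambda^{\pm u}$. The corresponding numbers $\delta=\Phi_{F_n\cup\{0\}}(u)-\Phi_{F_n}(u)$ tend to zero. The states $\lambda^{\pm u}$ are conjugate by $\diag(1,-1)\in B$, so they have the same conditional entropy. Letting $n\to\infty$ and using (H1), we get
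$$H_{\lambda^u}(\xi_0|\Mat_2(M_J))=H_{\bar\lambda^u}(\xi_0|\Mat_2(M_J)).$$
Let $p_i$ be the atoms of $\xi_0$, and let $\psi_i$ and $\varphi$ be the restrictions of $\lambda(p_i\,\cdot)$ and $\lambda$ to $\tM_J$. The last equality says that
$$\sum_iD(\psi_i^u\|\varphi^u)=\sum_iD(\bar\psi_i^u\|\bar\varphi^u).$$
By the inequality in Lemma~\ref{l4}, it holds term by term.

The span of $\U M_J$ is $\varphi$-dense in $\tM_J$, since $\varphi$ is normal on each $\tM_{F_n}$ and the union of these algebras is norm dense. So Lemma~\ref{l4} gives $D(\psi_i\|\varphi)=D(\psi_i|_{M_J}\|\varphi|_{M_J})$ for every $i$.
\end{proof}

\begin{lemma}\label{l7}
Let $N\subset\tilde N$ be W$^*$-algebras, $g\mapsto u_g\in\tilde N$ a unitary representation of $G$ normalizing $N$, and $\varphi$ a normal state of $\tilde N$. To positive functionals $\psi,\psi'\le\varphi$ one can assign a positive definite function $[\psi,\psi']_\varphi$ on $G$, naturally with respect to isomorphisms of the data, so that

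{\rm(i)} it is additive in $\psi$ and in $\psi'$;

{\rm(ii)} $[\psi,\psi]_\varphi(g)\ge0$, with equality if and only if $\psi(u_gN)=0$;

{\rm(iii)} $[\varphi,\varphi]_\varphi(e)=1$ and $[\varphi,\varphi]_\varphi(g)=Q(\varphi^{u_g},\bar\varphi^{u_g})-1$.
\end{lemma}

\begin{proof}
Given $g_1,\dots,g_n\in G$, consider the row $V=(u_{g_1}\ \dots\ u_{g_n})$. Put $\theta_i=\varphi\circ\Ad u_{g_i}|_N$, and let $\theta=\diag(\theta_1,\dots,\theta_n)\in\Mat_n(N)_*$. A positive matrix is at most $n$ times its diagonal, so $\psi(V\cdot V^*)\le n\theta$. Put $k=k(\psi(V\cdot V^*),\theta)$, and define $k'$ in the same way from $\psi'$.

The entry $k_{ij}\in(\supp\theta_i)N(\supp\theta_j)$ is determined by
$$\tr(\theta_i^{1/2}k_{ij}\theta_j^{1/2}x)=\psi(u_{g_j}xu_{g_i}^*)\qquad(x\in N).$$
Hence the number
$$b(g_i,g_j)=\tr(\theta_j^{1/2}k_{ij}^*\theta_i^{1/2}k'_{ij})=\langle e_{ii}ke_{jj},\,e_{ii}k'e_{jj}\rangle_\theta$$
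depends only on the pair $(g_i,g_j)$. Multiplying all $g_i$ on the right by $r\in G$ composes all the functionals with the automorphism $\Ad u_r$ of $N$, and so does not change $b$. Thus $b(g,h)=f(gh^{-1})$ for a function $f$, and we put $[\psi,\psi']_\varphi=f$.

For a scalar matrix $c=\diag(c_1,\dots,c_n)$,
$$\sum_{i,j}\bar c_ic_jf(g_ig_j^{-1})=\langle k,c^*k'c\rangle_\theta\ge0,$$
because $k$ and $c^*k'c$ are positive. So $f$ is positive definite. Property (i) holds because $k$ is additive in $\psi$. Property (ii) follows from the definiteness of the form on the support of $\theta$.

If $\psi=\psi'=\varphi$, then $k_{ii}=\supp\theta_i$, so $f(e)=1$. Taking $(g_1,g_2)=(e,g)$, we obtain
$$2Q(\varphi^{u_g},\bar\varphi^{u_g})=\langle k,k\rangle_\theta=2+f(g)+f(g^{-1})=2+2f(g).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Taking $M=\C$ shows that (b) implies (a). The expectation $E$ lifts couplings, as well as decompositions of $\sigma$, from $M$ to $\tM$. So we always have $h'_\sigma(\alpha_T)\ge h'_\sigma(T)$ and $h_\sigma(\alpha_T)\ge h_\sigma(T)$. If (b) holds and $M$ is injective, then
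$$h_\sigma(\alpha_T)\le h'_\sigma(\alpha_T)=h'_\sigma(T)=h_\sigma(T),$$
which proves the last assertion. By Lemma~\ref{l3}(i), to establish (b) it suffices to show that
\begin{equation}\label{goal}
h(\xi|\tM)=h(\xi|M)
\end{equation}
for every coupling $\lambda$ of $(\tM,\sigma,\alpha_T)$.

Fix $\lambda$ and write $\Phi_J(g)=\Phi_J(u_g)$. Lemma~\ref{l7}, applied to $M_F\subset\tM_F$ and followed by a passage to the limit, shows that $\Phi_J$ is a positive definite function on $G$ with $\Phi_J(e)=1$. Since $\lambda$ is invariant,
\begin{equation}\label{cov}
\Phi_{J+1}(\beta(g))=\Phi_J(g).
\end{equation}

Suppose first that all orbits of $\beta$ are finite. For each $g$ the sequence $k\mapsto\Phi_{(-\infty,k]}(g)$ is non-decreasing, and it is periodic by (\ref{cov}). So it is constant. Proposition~\ref{p6} with $J=(-\infty,-1]$ and Lemma~\ref{l3}(ii) give (\ref{goal}). Thus (b), and therefore (a), holds in this case.

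Now assume only (a), and fix $0<s<1$. For a cylinder $Y\subset\Sigma^\Z$ put $\lambda_Y=\lambda(\cdot\otimes1_Y)$. This is a positive functional on $\tM$ dominated by $\sigma$. For cylinders $Y,Y'\subset\Sigma^\Z$ and $W\subset\{0,1\}^\Z$ define
$$\kappa_{Y,Y',W}(g)=[\lambda_Y,\lambda_{Y'}]_\sigma(g)\int_W\Phi_J(g)\,dm_s(J),$$
where the bracket refers to the inclusion $M\subset\tM$. This function is positive definite, being a product of two such functions, and it is additive in each of $Y,Y',W$.

Since $\sigma(u_gM)=0$ for $g\ne e$, Lemma~\ref{l7} gives $[\sigma,\sigma]_\sigma(g)=\delta_{g,e}$. So for each finite window the functions $\kappa_{Y,Y',W}$ add up to $\delta_{g,e}=\tau(u_g)$. They therefore extend to normal positive functionals on $L(G)$ with sum $\tau$, and together define a state of
$$L(G)\otimes C\big((\Sigma^2\times\{0,1\})^\Z\big).$$
By (\ref{cov}) and the naturality of the bracket, this state is a coupling of $(L(G),\tau,\hat\beta)$. Evaluating at $g=e$, we see that the $\{0,1\}$-valued process has law $m_s$ and is independent of the $\Sigma^2$-valued process. Hence Lemma~\ref{l3}(iii) applies and gives
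\begin{equation}\label{ind}
[\lambda_Y,\lambda_{Y}]_\sigma(g)\int_W\Phi_J(g)\,dm_s(J)=[\lambda_Y,\lambda_{Y}]_\sigma(g)\,m_s(W)\int\Phi_J(g)\,dm_s(J).
\end{equation}

Let $G_0$ be the set of $g$ such that $\lambda_Y(u_gM)\ne0$ for some $Y$. This set is countable, because in the regular representation each normal functional $\lambda_Y$ is given by countably many vectors with countable supports in $G$. For $g\in G_0$ we can cancel the bracket in (\ref{ind}), by Lemma~\ref{l7}(ii). So $\Phi_J(g)$ is constant for $m_s$-almost every $J$. For $g\notin G_0$, Lemma~\ref{l7}(ii) gives $\Phi_J(g)=0$ for all $J$.

Changing the coordinate $0$ preserves the measure class of $m_s$. It follows that $\Phi_{J\cup\{0\}}=\Phi_{J\setminus\{0\}}$ on $G$ for almost every $J$. By Proposition~\ref{p6},
$$H(\xi_0|\tM_{J\setminus\{0\}})=H(\xi_0|M_{J\setminus\{0\}})\qquad\hbox{for $m_s$-almost every }J.$$
Integrating over $J$ and $s$ and using Lemma~\ref{l3}(ii), we obtain (\ref{goal}).
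\end{proof}

\noindent{\bf Remarks.}

\noindent(i) Under condition (a), the same equalities hold for any automorphism $\alpha$ of $\tM$ which restricts to a $\sigma$-preserving automorphism $T$ of $M$ and satisfies $\alpha(u_g)=u_{\beta(g)}w_g$ with unitaries $w_g\in M$. Indeed, $\alpha$ commutes with $E$, and the form of $\alpha_T(u_g)$ was otherwise used only for the equivariance of the brackets. Replacing $u_{g_i}$ by $u_{g_i}w_i$ in the proof of Lemma~\ref{l7} composes all the functionals with $\Ad\diag(w_1,\dots,w_n)$. This automorphism fixes the $e_{ii}$, so it does not change $b$.

\smallskip

\noindent(ii) If $\sigma$ is $G$-invariant, then $au_g\mapsto\sigma(a)u_g$ is an equivariant state-preserving expectation onto $L(G)$. Hence $h'_\sigma(\alpha_T)\ge h'_\tau(\hat\beta)$. So condition (a) is necessary for each individual system with an invariant state and $h'_\sigma(T)=0$.

Such systems are often available among free ergodic actions. If $G$ is finitely generated and residually finite, let it act by translations on its profinite completion, and let $T$ be the extension of $\beta$. Then $h(T)=0$, since the characteristic subgroups of finite index give $T$-invariant partitions which generate.

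\section{Examples}\label{s2}

We begin with automorphisms which satisfy condition (a) and have infinite orbits.

\begin{example}
Let $G=\Z^d$, and let $\beta\in{\rm GL}_d(\Z)$ have all its eigenvalues on the unit circle. Then $h(\hat\beta)=0$, so Theorem~\ref{t2} applies. By Remark~(ii), these are exactly the matrices for which $H(\alpha_T)=h(T)$ holds for all free ergodic actions.
\end{example}

\begin{example}
Let $G$ be a free group, and let $\beta$ permute a set of free generators (for the free shift compare~\cite{St}). Suppose $g$ has length $l$ and an infinite orbit. Haagerup's inequality~\cite{Ha} gives
$$\Big\|\sum_{k=1}^nc_ku_{\beta^k(g)}\Big\|\le(l+1)\|c\|_2.$$
Averaging over $n$ translates, we get $|\lambda(u_g\otimes f)|\le(l+1)\|f\|/\sqrt n$ for every coupling $\lambda$ of $L(G)$, every $f\in C$ and every $n$. So each coupling factors through the expectation onto $L(G_1)$, where $G_1$ is the subgroup of elements with finite orbits. The entropy on $L(G_1)$ is zero by Theorem~\ref{t2}, and therefore $h'_\tau(\hat\beta)=0$.
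\end{example}

For abelian groups Theorem~\ref{t2} has a quantitative form. It contains the upper bound in \cite[Theorem 3.1]{GN}.

\begin{proposition}\label{pab}
If $G$ is abelian, then every covariant system satisfies
$$h'_\sigma(\alpha_T)\le h'_\sigma(T)+h(\hat\beta).$$
\end{proposition}

\begin{proof}
Let $\Gamma$ be the automorphism $au_g\otimes u_h\mapsto au_g\otimes u_{gh}$ of $\tM\bar\otimes L(G)$, which implements the dual action. It commutes with $\alpha_T\otimes\hat\beta$. Given a coupling $\lambda$ of $\tM$, consider the invariant state $\tilde\lambda=(\lambda\otimes\tau)\circ(\Gamma\otimes\id)$ of $(\tM\bar\otimes L(G))\otimes C$. Its restriction to $\tM\otimes C$ is $\lambda\circ(E\otimes\id)$.

Let $\eta$ be a finite partition in $L(G)$, and put $\eta_k=\hat\beta^k(\eta)$. By (H1) and (H2),
$$H_\lambda(\xi_{[1,n]}|M)=H_{\tilde\lambda}(\xi_{[1,n]}|\tM)\le H(\eta_1\vee\dots\vee\eta_n)+\sum_{k=1}^nH_{\tilde\lambda}(\xi_k|\tM_{[1,k)}\vee\eta_k).$$
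Hence for every $r\ge1$,
$$h_\lambda(\xi|M)\le h(\hat\beta)+H_{\tilde\lambda}(\xi_0|\tM_{[-r,-1]}\vee\eta).$$
As $\eta$ increases, the last term tends to $H_{\tilde\lambda}(\xi_0|\tM_{[-r,-1]}\bar\otimes L(G))$. This equals $H_\lambda(\xi_0|\tM_{[-r,-1]})$, because $\Gamma$ transforms $\tilde\lambda$ into $\lambda\otimes\tau$. Letting $r\to\infty$, we get $h_\lambda(\xi|M)\le h(\hat\beta)+h_\lambda(\xi|\tM)$. Now apply Lemma~\ref{l3}(i).
\end{proof}

It is natural to expect the same inequality for all groups, since that would imply Theorem~\ref{t2}. The next example shows that it fails, even for locally finite groups.

\begin{example}\label{enst}
Narnhofer, St{\o}rmer and Thirring~\cite{NST} found a sequence $a(n)\in\{0,1\}$ with the following property. Let $M$ be the hyperfinite algebra generated, in the representation of the canonical trace, by symmetries $s_i$, $i\in\Z$, with $s_is_j=(-1)^{a(|i-j|)}s_js_i$. Then the shift $T$ of $M$ has zero entropy.

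Let $G$ be generated by involutions $x_i$, $i\in\Z$, and a central involution $z$, subject to $x_ix_j=z^{a(|i-j|)}x_jx_i$. Let $\beta$ be the shift, and put $p_\pm=\frac12(1\pm u_z)$. On $p_+L(G)$ the automorphism $\hat\beta$ is a Bernoulli shift of entropy $\log2$, and on $p_-L(G)$ it is conjugate to $T$. So $H(\hat\beta)=\frac12\log2$ by \cite[Lemma 3]{NS}.

Let $G$ act trivially on $M$. In $\tM=M\bar\otimes L(G)$ the symmetries
$$w_i=1\otimes p_+u_{x_i}+s_i\otimes p_-u_{x_i}$$
commute and are shifted by $\alpha_T$. Every non-empty product of distinct $w_i$ has trace zero. Therefore
$$H(\alpha_T)\ge\log2>H(T)+H(\hat\beta).$$
\end{example}

\section{A recurrence criterion for Cartan subalgebras}\label{s3}

Let $M$ be a II$_1$-factor with separable predual, $A=L^\infty(X,\mu)$ a Cartan subalgebra, and $\alpha\in\Aut M$ with $\alpha(A)=A$. Write $\alpha(f)=f\circ T^{-1}$ for $f\in A$. By~\cite{FM}, the elements of $M$ are kernels $a(x,x')$ on a countable equivalence relation $\cR$, multiplied by means of a $2$-cocycle. The map $T\times T$ preserves $\cR$ and its natural $\sigma$-finite measure $\nu$, and
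$$|\alpha(a)(Tx,Tx')|=|a(x,x')|.$$
For $a\ge0$ we have $|a(x,x')|^2\le a(x,x)a(x',x')$.

If $T$ commutes with a group generating $\cR$, then $\cR$ is a union of invariant graphs of finite measure. The next theorem requires only recurrence.

\begin{theorem}\label{tc}
If $T\times T$ is conservative on $(\cR,\nu)$, that is, has no wandering set of positive measure, then
$$H(\alpha)=h'_\tau(\alpha)=h(T).$$
\end{theorem}

\begin{proof}
Let $\lambda$ be a coupling of $(M,\tau,\alpha)$. For finite $F$ and $y\in\Sigma^F$ write $\lambda(\cdot\otimes1_{[y]})=\tau(a_y\,\cdot)$, where $a_y\in M_+$ and $\sum_ya_y=1$. Define a function on $\cR$ by
$$\phi_F(x,x')=\sum_{y\in\Sigma^F}\frac{|a_y(x,x')|^2}{\sqrt{a_y(x,x)a_y(x',x')}},$$
with $0/0=0$. By the Cauchy--Schwarz inequality, $\phi_F\le1$ and $\phi_F$ increases with $F$. Define $\phi_J$ for infinite $J$ as the monotone limit.

Let $u$ be a unitary normalizing $A$, with $u^*fu=f\circ\vartheta$. The functional $\tau(a_y\,\cdot)^u$ on $\Mat_2(A)$ has density
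$$\frac12\begin{pmatrix}E_A(a_y)&E_A(a_yu)\\E_A(u^*a_y)&E_A(u^*a_yu)\end{pmatrix}.$$
At the point $x$, the diagonal entries of the matrix are $a_y(x,x)$ and $a_y(\vartheta x,\vartheta x)$, and the other two have modulus $|a_y(x,\vartheta x)|$. Hence, first for finite $J$ and then by monotone convergence for all $J$,
$$\Phi_J(u)=\int_X\phi_J(x,\vartheta x)\,d\mu(x).$$

Invariance of $\lambda$ gives $\phi_{J+1}=\phi_J\circ(T\times T)^{-1}$. So $\phi=\phi_{(-\infty,-1]}$ satisfies
$$\phi\circ(T\times T)^{-1}=\phi_{(-\infty,0]}\ge\phi.$$
Since $T\times T$ is conservative, equality holds almost everywhere. Thus $\Phi_{(-\infty,0]}(u)=\Phi_{(-\infty,-1]}(u)$ for every $u$ in the normalizer of $A$. Proposition~\ref{p6} and Lemma~\ref{l3} now give $h(\xi|M)=h(\xi|A)$ and $h'_\tau(\alpha)\le h(T)$. Finally, $h(T)\le H(\alpha)\le h'_\tau(\alpha)$.
\end{proof}

\section{Ergodic automorphisms with prescribed entropies}\label{s4}

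We first show that without the hypotheses of Theorems~\ref{t1} and~\ref{tc} the entropy can increase from zero even for a mixing automorphism.

\begin{example}\label{emix}
Let $p$ be a prime, $G=\bigoplus_\Z\Z/p\Z$, and $\beta$ the shift. Let $\rho$ be a Sturmian measure on $\{0,1\}^\Z\subset(\Z/p\Z)^\Z=\hat G$. It is shift-invariant and non-atomic, and its Koopman operator $U_0f(\chi)=f(\chi\circ\beta)$ has pure point spectrum.

Let $\pi_0(g)$ be multiplication by $\chi\mapsto\chi(g)$ on $L^2(\hat G,\rho)$, regarded as a real Hilbert space. Since $\rho$ is non-atomic, $\pi_0$ has no non-zero finite-dimensional subrepresentation. It is also faithful. Otherwise almost every $\chi$ would satisfy a non-trivial linear recurrence over $\Z/p\Z$, and so would be periodic.

Take an orthogonal operator $U_1$ with singular spectrum such that $U_1^n\to0$ weakly; a suitable Riesz product provides one. Put $\pi=\pi_0\otimes1$ and $U=U_0\otimes U_1$. Then $U\pi(g)U^{-1}=\pi(\beta(g))$, the spectrum of $U$ is singular, and $U^n\to0$ weakly.

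The Gaussian construction (see \cite{KL}) turns $\pi$ into a free ergodic action $S$ of $G$ on a Lebesgue space $(X,\mu)$. It turns $U$ into a mixing transformation $T$ with $TS_g=S_{\beta(g)}T$. Gaussian automorphisms with singular spectral measure have zero entropy~\cite{R}, so $h(T)=0$. By Proposition~\ref{pab} and Remark~(ii), on the hyperfinite factor $L^\infty(X,\mu)\rtimes_SG$ we have
$$H(\alpha_T)=\log p.$$
The automorphism $\alpha_T$ is mixing, because $T$ is mixing and the subspaces $L^2(X,\mu)u_g$, $g\ne e$, are permuted with infinite orbits.
\end{example}

To obtain all values we use the suspension flow, as in \cite[Section 4]{GN}. We then twist by a character to remove the fixed points.

\begin{theorem}\label{te}
For all $0\le s\le t\le\infty$ there are an ergodic automorphism $\alpha$ of the hyperfinite II$_1$-factor and an $\alpha$-invariant Cartan subalgebra $A$ such that $H(\alpha|_A)=s$ and $H(\alpha)=t$.
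\end{theorem}

\begin{proof}
We first find an injective finite algebra $N_0$, a regular maximal abelian subalgebra $A_0$, and an ergodic trace-preserving automorphism $\gamma_0$ with
$$\gamma_0(A_0)=A_0,\qquad H(\gamma_0|_{A_0})=0,\qquad s+H(\gamma_0)=t.$$
If $s=t$, take $N_0=\C$. If $s<t=\infty$, take an infinite tensor power of the system in Example~\ref{emix}.

Otherwise choose $p\in\{2,3\}$ so that $r=(t-s)/\log p$ is irrational. Let $(M_0,\alpha_0)$ be the system of Example~\ref{emix} for this $p$. Let $F_r$, $r\in\R$, be its suspension flow on $N_0=L^\infty[0,1)\bar\otimes M_0$, so that $F_1=\id\otimes\alpha_0$. Put $A_0=L^\infty([0,1)\times X)$ and $\gamma_0=F_r$.

We use two known formulas. The entropy of a tensor product is additive when one algebra is abelian and the other injective \cite[Theorem 8]{NS}. Also $H(F_r)=rH(F_1)$, by \cite[Proposition 10.16]{OP}. They give $H(\gamma_0)=r\log p=t-s$ and $H(\gamma_0|_{A_0})=0$. The automorphism $\gamma_0$ is ergodic. Indeed, on $L^2[0,1)$ it is an irrational rotation, and on the orthogonal complement the flow has continuous spectrum, since $F_1$ is mixing there.

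Now let $\Theta$ be a weakly mixing automorphism of entropy $s$ of a non-atomic Lebesgue space $Z$. Put
$$N=L^\infty(Z)\bar\otimes N_0,\qquad A=L^\infty(Z)\bar\otimes A_0,\qquad\gamma=\Theta\otimes\gamma_0.$$
Then $\gamma$ is ergodic, $H(\gamma)=t$ and $H(\gamma|_A)=s$. Since $\gamma$ acts freely on the central subalgebra $L^\infty(Z)$, the relative commutant of $L^\infty(Z)$ in $M=N\rtimes_\gamma\Z$ is $N$. So $M$ is a II$_1$-factor and $A$ is a Cartan subalgebra. The factor $M$ is injective, hence hyperfinite.

Let $u$ be the unitary implementing $\gamma$. The set of eigenvalues of $\gamma$ is countable, so there is $z\in\T$ such that no $z^n$ with $n\ne0$ is an eigenvalue. Define $\alpha\in\Aut M$ by $\alpha|_N=\gamma$ and $\alpha(u)=zu$. If $\sum_nx_nu^n$ is fixed by $\alpha$, then $z^n\gamma(x_n)=x_n$ for all $n$. Hence $x_n=0$ for $n\ne0$ and $x_0$ is a scalar, so $\alpha$ is ergodic. By Theorem~\ref{t2} and Remark~(i), $H(\alpha)=H(\gamma)=t$.
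\end{proof}

\section{Final remarks}

5.1. For non-injective $M$ we have proved the equality of entropies only for the ST-entropy. For the CNT-entropy, under condition (a), our argument gives
$$h_\sigma(T)\le h_\sigma(\alpha_T)\le h'_\sigma(T).$$
The part of \cite[Theorem 1.2]{GN} on Voiculescu's completely positive approximation entropy has no analogue for non-amenable groups preserving $\sigma$. That entropy is defined for injective algebras, and such a crossed product is not injective.

\medskip

\noindent5.2. The inequality $h'_\sigma(\alpha_T)\le h'_\sigma(T)+h'_\tau(\hat\beta)$ holds when the last term vanishes and when $G$ is abelian. It fails in Example~\ref{enst}, where $M$ is non-commutative. We do not know whether it holds for all groups when $M$ is abelian.

\end{document}
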